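\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,url,mathptmx}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title[A cubic Pohozaev identity]{A cubic Pohozaev identity and the blowup limits of singular $SU(3)$ Toda systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lin-Wei-Zhang \cite{lwz} that the energy concentrated at a point by a singular $SU(3)$ Toda system has finitely many possible values. The proof adds a cubic identity to the usual Pohozaev identity and requires no analysis of bubbles. It also shows that only six values occur.
\end{abstract}

\maketitle

\section{Introduction}

The $SU(3)$ Toda system describes self-dual vortices in non-abelian Chern-Simons theory and holomorphic curves in $\mathbb{CP}^2$, see \cite{dunne,lwy,yang}. Its compactness theory, and hence the variational and degree methods for solving it \cite{bjmr,batman,llwyz}, depend on knowing how much energy a sequence of solutions can concentrate at one point. This article is about that local question.

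Let $B(p,r)$ be the disk in $\mathbb R^2=\mathbb C$ with center $p$ and radius $r$, and let $B_r=B(0,r)$. We study solutions $u^k=(u_1^k,u_2^k)$ of
\begin{equation}\label{toda}
\Delta u_i^k+\sum_{j=1}^2a_{ij}h_j^ke^{u_j^k}=4\pi\gamma_i^k\delta_0\quad\mbox{in }B_1,
\qquad (a_{ij})=\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.
\end{equation}
As usual the equation holds in the sense of distributions, and $u^k$ is smooth in $B_1\setminus\{0\}$ and continuous up to $\partial B_1$. The functions $h_i^k$ are smooth. For a constant $C_0$ independent of $k$ we assume
\begin{equation}\label{ah}
\frac1{C_0}\le h_i^k\le C_0,\qquad \|h_i^k\|_{C^2(B_1)}\le C_0,\qquad \gamma_i^k\to\gamma_i>-1,
\end{equation}
\begin{equation}\label{au}
\max_{\partial B_1}u_i^k-\min_{\partial B_1}u_i^k\le C_0,\qquad \int_{B_1}h_i^ke^{u_i^k}\le C_0 .
\end{equation}
After passing to a subsequence, the energy concentrated at the origin is defined by
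\begin{equation}\label{sigma}
\sigma_i=\lim_{r\to0}\lim_{k\to\infty}\frac1{2\pi}\int_{B_r}h_i^ke^{u_i^k},\qquad i=1,2.
\end{equation}
Put $\mu_i=1+\gamma_i$ and, for $x=(x_1,x_2)$,
\begin{equation}\label{QP}
\begin{aligned}
Q(x)&=x_1^2-x_1x_2+x_2^2-2\mu_1x_1-2\mu_2x_2,\\
P(x)&=(x_1-2\mu_1)(x_2-2\mu_2)(x_1-x_2).
\end{aligned}
\end{equation}
Let $\Gamma$ be the part of the ellipse $Q=0$ on which $x_1,x_2\ge0$.

\begin{Def}\label{def1}
Let $\Sigma_0\subset\Gamma$ consist of the six points
\begin{gather*}
(0,0),\quad(2\mu_1,0),\quad(0,2\mu_2),\quad(2\mu_1,2\mu_1+2\mu_2),\\
(2\mu_1+2\mu_2,2\mu_2),\quad(2\mu_1+2\mu_2,2\mu_1+2\mu_2).
\end{gather*}
Following \cite{lwz}, let $\Sigma$ be the smallest set containing $\Sigma_0$ with this property: if $(a,b)\in\Sigma$, $(c,d)\in\Gamma$, $c\ge a$, $d\ge b$, and one of $c-a$, $d-b$ is an even integer, then $(c,d)\in\Sigma$.
\end{Def}

\begin{thm}\label{main}
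Suppose (\ref{toda}), (\ref{ah}) and (\ref{au}) hold. Then the pair defined by (\ref{sigma}) satisfies
$$Q(\sigma_1,\sigma_2)=P(\sigma_1,\sigma_2)=0.$$
Consequently $(\sigma_1,\sigma_2)\in\Sigma_0$, and in particular $(\sigma_1,\sigma_2)\in\Sigma$.
\end{thm}

\begin{rem}
The main theorem of Lin-Wei-Zhang \cite{lwz} is the assertion $(\sigma_1,\sigma_2)\in\Sigma$. It is proved there under two further hypotheses, which we do not need: a $C^3$ bound for $h_i^k$, and upper bounds for $u_i^k$ on compact subsets of $B_1\setminus\{0\}$.
\end{rem}

\begin{rem}
In general $\Sigma$ is larger than $\Sigma_0$, for instance when $\gamma_1=\gamma_2=1$. On the other hand $\Sigma_0$ cannot be reduced, since each of its points is attained by radial solutions with constant $h_i^k$ (see \cite{nie} and the references there).
\end{rem}

The case without a source is due to Jost-Lin-Wang \cite{jlw}. The proof in \cite{lwz} selects bubbling disks, identifies their profiles by the classification theorem of Lin-Wei-Ye \cite{lwy}, and follows the energy while the disks are merged into groups. By refining this method, Lin-Wei-Yang-Zhang \cite{lwyz} and Lin-Yang-Zhong \cite{lyz} placed $(\sigma_1,\sigma_2)$ in $\Sigma_0+2\mathbb Z^2$, and in $\Sigma_0$ when $1,\mu_1,\mu_2$ are rationally independent. Recently the inclusion in $\Sigma$ was proved again by Lee-Li-Wei-Yang-Zhang \cite{llwyz}, who follow the energy through successive scales, and by Hu-Wang-Zhang \cite{hwz}. These two versions allow rougher data (Lipschitz coefficients in \cite{hwz}), which Theorem \ref{main} does not cover.

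The work closest to this article is that of Nie \cite{nie}. For \emph{constant} coefficients and any simple Lie algebra, he determines the concentrated energy by evaluating the holomorphic $W$-invariants twice, at the source and on a circle that encloses all the concentration. For $SU(3)$ this gives a quadratic and a cubic constraint, and the set $\Sigma_0$. A similar comparison for entire solutions appears in \cite{lwy,klnw}. As Nie points out, the invariants are not holomorphic when the $h_i^k$ vary, so that his argument does not apply to the setting of \cite{lwz}. To our knowledge the conclusion $(\sigma_1,\sigma_2)\in\Sigma_0$ for variable coefficients and arbitrary $\gamma_i>-1$ is new.

Our proof makes the same comparison of two circles. We write (\ref{toda}) as a first order system for the densities $h_i^ke^{u_i^k}$ and their Cauchy transforms. Two combinations of the equations are divergences up to an error, and they correspond to $Q$ and $P$. The error in the cubic one contains the product of one density with the Cauchy transform of the other, which is large near a bubble that is off the origin. The new step is Lemma \ref{cross}: the equation converts this mixed product into the product of a density with \emph{its own} Cauchy transform, and there the singularity of the kernel cancels by symmetry. Thus we never need to know what the solution looks like between the two circles. We use no selection process, no classification of entire solutions and no induction over scales.

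Three ingredients are borrowed. The cubic law (\ref{lawP}) is a form of the conservation of the cubic $W$-invariant, and its derivation parallels that of the cubic loop equation of the $A_2$ quiver matrix model \cite{kllr,nsw}. Symmetrization of the kernel is a standard device in chemotaxis \cite{ss}, and was applied to the Toda system in \cite{cos}. Lemma \ref{heinz} is a well-known mean value inequality, proved by an argument of Heinz (see \cite[Section 4.3]{ms} and \cite{wehrheim}); we include the proof. Apart from this we need only Green's formula and the gradient estimate for Poisson's equation.

Section two contains the first order system and the two conservation laws. In section three they are integrated to give an estimate for a single solution, and in section four Theorem \ref{main} follows by taking limits.

\section{A first order system and two conservation laws}

In this section and the next we fix $k$ and omit it from the notation. In particular $\mu_i$ stands for $1+\gamma_i^k$, also in the polynomials $Q$ and $P$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $C_0$ and on a bound for $|\gamma_i^k|$.

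Write $z=e^{t+\sqrt{-1}\,\theta}$, let $dA$ be the area element, and set
$$D=2z\partial_z=\partial_t-\sqrt{-1}\,\partial_\theta,\qquad \bar D=2\bar z\partial_{\bar z}=\partial_t+\sqrt{-1}\,\partial_\theta .$$
Then $D\bar D=\partial_t^2+\partial_\theta^2$. The symbol $\nabla$ always denotes the Euclidean gradient in $z$. Define
$$f_i=h_ie^{u_i},\qquad F_i=|z|^2f_i,\qquad X_i(z)=\frac1{2\pi}\int_{B_1}\frac{z}{z-w}f_i(w)\,dA(w),$$
so that $F_i\,dt\,d\theta=f_i\,dA$. These functions are smooth in $B_1\setminus\{0\}$, and $X=(X_1,X_2)$ takes values in $\mathbb C^2$. The partial derivatives of $Q$ are denoted by
$$Q_1(x)=2x_1-x_2-2\mu_1,\qquad Q_2(x)=2x_2-x_1-2\mu_2 .$$

\begin{lem}\label{system}
In $B_{1/2}\setminus\{0\}$ we have, for $i=1,2$,
\begin{equation}\label{first}
\bar DX_i=F_i,\qquad DF_i+Q_i(X)F_i=\beta_iF_i,
\end{equation}
where $\beta_i$ is smooth and satisfies
\begin{equation}\label{beta}
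|\beta_i(z)|\le C|z|,\qquad|\nabla\beta_i(z)|\le C .
\end{equation}
\end{lem}

\noindent{\bf Proof of Lemma \ref{system}:} The first equation follows from $\partial_{\bar z}(z-w)^{-1}=\pi\delta_w$. For the second, let $p_i$ be the harmonic function in $B_1$ equal to $u_i$ on $\partial B_1$. Green's formula gives
\begin{equation}\label{green}
\log F_i=2\mu_i\log|z|-\sum_j\frac{a_{ij}}{2\pi}\int_{B_1}\log|z-w|\,f_j(w)\,dA(w)+H_i,
\end{equation}
where
$$H_i=\log h_i+p_i+\sum_j\frac{a_{ij}}{2\pi}\int_{B_1}\log|1-z\bar w|\,f_j(w)\,dA(w).$$
By (\ref{ah}) and (\ref{au}), the first and second derivatives of each term of $H_i$ are bounded by $C$ in $B_{1/2}$. Hence $\beta_i=DH_i=2z\partial_zH_i$ satisfies (\ref{beta}). Since $D\log|z-w|=z/(z-w)$, applying $D$ to (\ref{green}) gives
$$DF_i/F_i=2\mu_i-\sum_ja_{ij}X_j+\beta_i=-Q_i(X)+\beta_i.\qquad\Box$$

\medskip

Let $Y_i=X_i-2\mu_i$, and let $\langle g\rangle=\frac1{2\pi}\int_0^{2\pi}g\,d\theta$ be the mean of $g$ on the circle $|z|=e^t$.

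\begin{lem}\label{laws}
For $e^t<1/2$,
\begin{align}
\frac d{dt}\big\langle Q(X)+F_1+F_2\big\rangle&=\big\langle\beta_1F_1+\beta_2F_2\big\rangle,\label{lawQ}\\
\frac d{dt}\big\langle P(X)+Y_2\,\partial_tX_1-Y_1\,\partial_tX_2\big\rangle&=\big\langle\beta_1F_1Y_2-\beta_2F_2Y_1\big\rangle.\label{lawP}
\end{align}
\end{lem}

\noindent{\bf Proof of Lemma \ref{laws}:} From (\ref{QP}) we compute
$$\partial_{x_1}P=(x_2-2\mu_2)\,Q_1,\qquad\partial_{x_2}P=-(x_1-2\mu_1)\,Q_2 .$$
So the chain rule and $\bar DX_i=F_i$ give
\begin{align*}
\bar D[Q(X)]&=Q_1(X)F_1+Q_2(X)F_2,\\
\bar D[P(X)]&=Y_2\,Q_1(X)F_1-Y_1\,Q_2(X)F_2 .
\end{align*}
Substituting $Q_i(X)F_i=\beta_iF_i-DF_i$, we obtain
\begin{align*}
\bar D[Q(X)]+D(F_1+F_2)&=\beta_1F_1+\beta_2F_2,\\
\bar D[P(X)]+Y_2\,DF_1-Y_1\,DF_2&=\beta_1F_1Y_2-\beta_2F_2Y_1 .
\end{align*}
Moreover $DF_i=D\bar DX_i=(\partial_t^2+\partial_\theta^2)X_i$, and $Y_i-X_i$ is constant. Thus
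$$Y_2\,DF_1-Y_1\,DF_2=\partial_t\big(Y_2\,\partial_tX_1-Y_1\,\partial_tX_2\big)+\partial_\theta\big(Y_2\,\partial_\theta X_1-Y_1\,\partial_\theta X_2\big).$$
Taking means over a circle removes the $\theta$-derivatives and leaves (\ref{lawQ}) and (\ref{lawP}). $\Box$

\section{Pohozaev identities for a single solution}

Let $\sigma(r)=(\sigma_1(r),\sigma_2(r))$ and $\eta(r)$ be given by
$$\sigma_i(r)=\frac1{2\pi}\int_{B_r}f_i\,dA,\qquad
\eta(r)=\int_{B_1}\min\Big\{\frac{|w|}r,\frac r{|w|}\Big\}\,(f_1+f_2)(w)\,dA(w).$$
The quantity $\eta(r)$ measures the energy at distances from the origin comparable to $r$.

\begin{prop}\label{poho}
For $0<r\le1/10$,
$$|Q(\sigma(r))|+|P(\sigma(r))|\le C\big(r+\eta(r)\big).$$
\end{prop}

We shall integrate (\ref{lawQ}) and (\ref{lawP}) against a cutoff function. Lemma \ref{cross} controls the right hand sides, and Lemmas \ref{heinz} and \ref{annulus} evaluate the left hand sides.

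\begin{lem}\label{cross}
Let $0<r\le1/10$, and let $\psi$ be a smooth complex function with compact support in $\overline{B}_{2r}\setminus\{0\}$ and $|\nabla\psi|\le L$. Then
$$\Big|\int_{B_1}\psi\,X_jf_i\,dA\Big|\le CLr,\qquad i,j=1,2.$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{cross}:} Since $\psi(0)=0$, we have
$$|\psi|+|D\psi|+|\nabla(z\psi)|\le CLr\quad\mbox{in }\mathbb C.$$
First let $j=i$. Insert the definition of $X_i$. The resulting double integral converges absolutely because $\psi f_i$ is bounded. Exchanging $z$ and $w$ and averaging, we get
$$\int_{B_1}\psi X_if_i\,dA=\frac1{4\pi}\int_{B_1}\!\int_{B_1}\frac{z\psi(z)-w\psi(w)}{z-w}\,f_i(z)f_i(w)\,dA(z)\,dA(w).$$
The quotient is bounded by $CLr$, so the claim follows from the energy bound in (\ref{au}).

Now let $j\ne i$. The second equation in (\ref{first}) can be written as
$$X_jF_i=2X_iF_i+DF_i-(2\mu_i+\beta_i)F_i .$$
Multiply by $\psi$, integrate with respect to $dt\,d\theta$, and move $D$ onto $\psi$:
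$$\int_{B_1}\psi X_jf_i\,dA=2\int_{B_1}\psi X_if_i\,dA-\int_{B_1}\big(D\psi+(2\mu_i+\beta_i)\psi\big)f_i\,dA .$$
Both terms on the right are $O(Lr)$. $\Box$

\begin{lem}\label{heinz}
Let $a>0$, and let $g>0$ be a $C^2$ function on $\overline{B(z_0,\rho)}$ with
$$\Delta g\ge-ag^2,\qquad m:=\int_{B(z_0,\rho)}g\,dA<\frac{\pi}{8a}.$$
Then $g(z_0)\le 8m/(\pi\rho^2)$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{heinz}:} Let $y$ be a maximum point of $(\rho-|z-z_0|)^2g(z)$ on the closed disk, and put $M=g(y)$, $d=\frac12(\rho-|y-z_0|)>0$. Then $\rho^2g(z_0)\le4Md^2$, and $g\le4M$ on $B(y,d)$. Hence $g+4aM^2|z-y|^2$ is subharmonic on $B(y,d)$. Its mean over $B(y,\tau)$, $0<\tau\le d$, gives $M\le m/(\pi\tau^2)+2aM^2\tau^2$. In terms of $\xi=M\tau^2$ this says
$$\xi-2a\xi^2\le\frac m\pi<\frac1{8a}\qquad\mbox{for }0<\xi\le Md^2 .$$
The inequality fails at $\xi=1/(4a)$, so $Md^2<1/(4a)$. Taking $\xi=Md^2$ we conclude that $Md^2\le2m/\pi$. $\Box$

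\begin{lem}\label{annulus}
There is $\epsilon_0>0$, depending only on $C_0$, such that if $0<r\le1/10$ and $\eta(r)\le\epsilon_0$, then
$$F_i+|X_i-\sigma_i(r)|+|\partial_tX_i|\le C\eta(r)\qquad\mbox{for }r\le|z|\le2r,\quad i=1,2.$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{annulus}:} Write $\eta=\eta(r)$ and $\Omega_n=\{r/n\le|z|\le nr\}$. On $\Omega_5$ the function $g=e^{u_i}$ satisfies
$$\Delta g\ge g\,\Delta u_i\ge-2C_0g^2,\qquad\int_{\Omega_5}g\,dA\le5C_0\eta .$$
Fix $\epsilon_0<\pi/(80C_0^2)$. Lemma \ref{heinz} then applies to the disks $B(z,r/20)\subset\Omega_5$ with $z\in\Omega_4$, and yields
\begin{equation}\label{small}
f_i\le C\eta\,r^{-2},\qquad F_i\le C\eta\qquad\mbox{on }\Omega_4 .
\end{equation}

Next, for $z\in\Omega_3$,
$$2\pi\big(X_i(z)-\sigma_i(r)\big)=\int_{B_r}\frac w{z-w}f_i(w)\,dA(w)+\int_{B_1\setminus B_r}\frac z{z-w}f_i(w)\,dA(w).$$
For $w\notin\Omega_4$ the kernels are at most $12\min\{|w|/r,\,r/|w|\}$ in modulus, so these $w$ contribute $O(\eta)$. For $w\in\Omega_4$ they are at most $3r/|z-w|$, and by (\ref{small}) the contribution is again $O(\eta)$. Thus $X_i-\sigma_i(r)=O(\eta)$ on $\Omega_3$.

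In particular $X$ is bounded on $\Omega_3$, and (\ref{first}) and (\ref{small}) give
$$(\partial_t^2+\partial_\theta^2)\big(X_i-\sigma_i(r)\big)=DF_i=\big(\beta_i-Q_i(X)\big)F_i=O(\eta)\quad\mbox{on }\Omega_3 .$$
In the variables $(t,\theta)$, the sets $\Omega_2\subset\Omega_3$ are cylinders whose lengths do not depend on $r$. The interior gradient estimate $\sup_{\Omega_2}|\partial_tv|\le C\sup_{\Omega_3}\big(|v|+|(\partial_t^2+\partial_\theta^2)v|\big)$, see \cite[Theorem 3.9]{gt}, now shows that $\partial_tX_i=O(\eta)$ on $\Omega_2$. $\Box$

\medskip

\noindent{\bf Proof of Proposition \ref{poho}:} Since $|\sigma(r)|\le C$, we may assume $\eta(r)\le\epsilon_0$. For our fixed solution, dominated convergence gives
\begin{equation}\label{inner}
\eta(s)\to0,\qquad\sigma(s)\to(0,0)\qquad\mbox{as }s\to0.
\end{equation}
Take $s<r/2$ so small that $\eta(s)\le\epsilon_0$. Fix a smooth nonincreasing function $\kappa$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\log2,\infty)$, and put
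$$\chi=\kappa(t-\log r)-\kappa(t-\log s).$$
As a function of $z$, $\chi$ is supported in $\{s\le|z|\le2r\}$ and satisfies $0\le\chi\le1$ and $|\nabla\chi|\le C/|z|$. By (\ref{beta}),
\begin{equation}\label{test}
|\chi\beta_i|\le Cr,\qquad|\nabla(\chi\beta_i)|\le C,
\end{equation}
with $C$ independent of $s$ and $r$.

Let $R$ be either $Q$ or $P$, and write the corresponding identity (\ref{lawQ}) or (\ref{lawP}) as $J'(t)=E(t)$. Then $\int\chi E\,dt$ is a linear combination, with bounded coefficients, of the integrals
$$\int_{B_1}\chi\beta_if_i\,dA\qquad\mbox{and}\qquad\int_{B_1}\chi\beta_iX_jf_i\,dA\quad(j\ne i).$$
By (\ref{test}) and Lemma \ref{cross} with $\psi=\chi\beta_i$, all of them are $O(r)$.

On the other hand, Lemma \ref{annulus} shows that for $\rho=r$ and for $\rho=s$,
$$J(t)=R(\sigma(\rho))+O(\eta(\rho)),\qquad\log\rho\le t\le\log(2\rho).$$
Since $-\kappa'\ge0$ is supported in $[0,\log2]$ and has integral $1$, it follows that
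$$\int\chi E\,dt=-\int\chi'J\,dt=R(\sigma(r))-R(\sigma(s))+O\big(\eta(r)+\eta(s)\big).$$
Therefore
$$|R(\sigma(r))-R(\sigma(s))|\le C\big(r+\eta(r)+\eta(s)\big).$$
Let $s\to0$. Proposition \ref{poho} follows from (\ref{inner}) and $Q(0,0)=P(0,0)=0$. $\Box$

\section{Classification of the energy limits}

\noindent{\bf Proof of Theorem \ref{main}:} We restore the index $k$ and write $\sigma^k(r)$, $\eta^k(r)$, $Q^k$, $P^k$ for the objects associated with $u^k$. By (\ref{au}), along a further subsequence the measures $(f_1^k+f_2^k)\,dA$ converge weakly to a finite measure $\nu$ on $\overline B_1$. The weight $\min\{|w|/r,\,r/|w|\}$ is continuous, is at most $1$, and vanishes at $w=0$. As $r\to0$ it tends to $0$ at every point. Hence
$$\lim_{r\to0}\lim_{k\to\infty}\eta^k(r)=\lim_{r\to0}\int_{\overline B_1}\min\Big\{\frac{|w|}r,\frac r{|w|}\Big\}\,d\nu(w)=0 .$$
By Proposition \ref{poho},
$$|Q^k(\sigma^k(r))|+|P^k(\sigma^k(r))|\le C\big(r+\eta^k(r)\big),$$
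with $C$ independent of $k$ and $r$. The coefficients of $Q^k$ and $P^k$ converge to those of $Q$ and $P$, because $\gamma_i^k\to\gamma_i$. Letting $k\to\infty$ and then $r\to0$, we obtain
$$Q(\sigma_1,\sigma_2)=P(\sigma_1,\sigma_2)=0 .$$

One of the three factors of $P$ must vanish, and in each case $Q=0$ has two solutions.

\smallskip

{\bf Case one: $\sigma_1=2\mu_1$.} Then $Q=\sigma_2(\sigma_2-2\mu_1-2\mu_2)$, so the pair is $(2\mu_1,0)$ or $(2\mu_1,2\mu_1+2\mu_2)$.

\smallskip

{\bf Case two: $\sigma_2=2\mu_2$.} Then $Q=\sigma_1(\sigma_1-2\mu_1-2\mu_2)$, so the pair is $(0,2\mu_2)$ or $(2\mu_1+2\mu_2,2\mu_2)$.

\smallskip

{\bf Case three: $\sigma_1=\sigma_2$.} Again $Q=\sigma_1(\sigma_1-2\mu_1-2\mu_2)$, so the pair is $(0,0)$ or $(2\mu_1+2\mu_2,2\mu_1+2\mu_2)$.

\smallskip

Thus $(\sigma_1,\sigma_2)\in\Sigma_0\subset\Sigma$, which completes the proof. $\Box$

\end{document}
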